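\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\dist{{\rm dist}_{L^2}}
\def\dd{{\rm d}}
\def\ddt{\frac{\dd}{\dd t}}
\def\R{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}^2}
\def\bu{\boldsymbol{u}}
\def\bv{\boldsymbol{v}}
\def\cA{\mathcal{A}}
\def\RR{\mathcal{R}}
\def\de{\partial}
\def\PV{\mathrm{P.V.}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[The attractor of critical SQG]{A short proof of the regularity of the attractor for weak solutions of the critical SQG equation}
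\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coti Zelati and Kalita proved that the vanishing viscosity solutions of the critical surface quasi-geostrophic equation, with a force in $L^\infty\cap H^{1/2}$, have an invariant global attractor bounded in $H^{1/2}$. We give a short, self-contained proof. One pointwise inequality, used twice, takes solutions from $L^2$ to $C^\beta$ for every $\beta<1$, so that neither De Giorgi iteration nor a Sobolev bootstrap is needed. The force only has to be bounded.
\end{abstract}

\maketitle

\section{Introduction}
The surface quasi-geostrophic (SQG) equation describes the temperature $\theta$ at the boundary of a rapidly rotating stratified fluid \cite{CMT94}. With critical dissipation, and on the torus $\TT=\R^2/(2\pi\ZZ)^2$, it takes the form
\begin{equation}\label{eq:sqg}
\begin{cases}
\de_t\theta+\bu\cdot\nabla\theta+\Lambda\theta=f,\\
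\bu=\RR^\perp\theta=\nabla^\perp\Lambda^{-1}\theta,\\
\theta(0)=\theta_0.
\end{cases}
\end{equation}
Here $\Lambda=(-\Delta)^{1/2}$, both $\theta_0$ and $f$ have zero mean, and $f$ does not depend on time. Global regularity was proved in \cite{KNV07,CV10}, and the long-time dynamics of strong solutions was studied in \cite{CTV15,CCZV16}. For weak solutions, Cheskidov and Dai \cite{CD14} constructed a global attractor in $L^2$ when $f\in L^p$ with $p>2$. Coti Zelati and Kalita \cite[Theorem 1.1]{CZK15} showed that it is invariant and bounded in $H^{1/2}$ when $f\in L^\infty\cap H^{1/2}$. We give a short proof of their theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
Let $f\in L^\infty(\TT)$. The vanishing viscosity solutions of \eqref{eq:sqg} generate a strict multivalued semiflow $S(t)$ on $L^2(\TT)$, which has exactly one global attractor $\cA$. Moreover:
\begin{enumerate}
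\item $S(t)\cA=\cA$ for all $t\geq0$.
\item $\cA$ is bounded in $C^\beta(\TT)$ for each $\beta\in(0,1)$. In particular, it is bounded in $H^{1/2}(\TT)$ and compact in $L^2(\TT)$.
\item $\dist(S(t)B,\cA)\to0$ as $t\to\infty$ whenever $B\subset L^2(\TT)$ is bounded.
\item Every $L^2$-closed attracting set contains $\cA$, and every $L^2$-bounded invariant set is contained in $\cA$.
\end{enumerate}
\end{theorem}

The proof in \cite{CZK15} climbs the ladder
$$
L^2\to L^\infty\to C^\beta\to H^{1/2}\to H^1 .
$$
The first step is a De Giorgi iteration \cite{CV10,CD14}. The second, from \cite{CCZV16}, gives an exponent $\beta\leq1/4$ that decreases with the size of the solution, so the third requires a new Sobolev estimate. The fourth gives access to a weak--strong uniqueness theorem, on which invariance rests. The semiflow is constructed with the help of the energy equality, proved in \cite{CD14} by Littlewood--Paley analysis. Recently, Caselli \cite{Cas26} found a short derivation of the nonlinear bounds behind this approach, and applied it to smooth unforced solutions. There too the exponent is small, and a second estimate is needed to go beyond it.

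We reach every exponent $\beta<1$ at once, and the $H^{1/2}$ bound is then the embedding $C^{3/4}\subset H^{1/2}$. At a point where a modulus of continuity is first touched, drift and dissipation form a single integral operator, with kernel $(1-q\cdot y^\perp)/|y|^3$ and $q=\nabla\theta$. This kernel is nonnegative for $|y|\leq1/|q|$. For a modulus of the form $\kappa\log(1+\lambda r^\beta)$, that disc is large compared with the distance between the touching points, whatever the size of the solution, and the maximum principle closes. The same inequality with $q=0$ gives the $L^\infty$ bound. Invariance follows from an $H^{-1/2}$ energy estimate for the difference of two solutions, for which H\"older continuity is enough.

Although $H^1$ plays no role in this argument, \cite[Corollary 1.2]{CZK15} can be recovered in a few lines.

\begin{corollary}\label{cor:main}
If $f\in L^\infty(\TT)\cap H^{1/2}(\TT)$, then $\cA$ is bounded in $H^1(\TT)$.
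\end{corollary}

\begin{remark}[On the origin of the ideas]
The touching argument is due to Kiselev, Nazarov and Volberg \cite{KNV07}. The closest precedent for our scheme, a pointwise $L^\infty$ bound in the manner of \cite{CC04} followed by a time-dependent modulus, is \cite{KNS08} for the Burgers equation and \cite[Section 4]{Kis10} for unforced SQG. Kiselev \cite{Kis11} used moduli that do not vanish at the origin, and controlled the singular part of the velocity by the dissipation; see also \cite{CZV16,CCZV16}. A modulus of logarithmic growth appears in Miao and Xue \cite{MX12}. Truncating the kernel and moving a finite difference onto it is the method of \cite{CV12,CTV15}. The use of $H^{-1/2}$ and of the commutator structure of the nonlinearity goes back to Resnick \cite{Res95} and Marchand \cite{Mar08}. Our contribution is to reduce the regularity argument to one kernel and one explicit barrier, with a merely bounded force, and to show that this suffices for Theorem \ref{thm:main}. No regularity or uniqueness theorem for \eqref{eq:sqg} is quoted.
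\end{remark}

Section \ref{sec:flow} introduces the solutions and constructs the semiflow and a compact absorbing set. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:attr}. The H\"older estimate is proved in Appendix \ref{app:holder}, which relies only on Sections \ref{sub:prel} and \ref{sub:visc}.

\section{The set-valued dynamical system}\label{sec:flow}
In this section we fix the setting, which is that of \cite{CZK15}, and show that the dynamics is single-valued and continuous on a compact absorbing set. Throughout, $f\in L^\infty$.

\subsection{Preliminaries}\label{sub:prel}
All function spaces consist of real functions on $\TT$ with zero mean, identified with their periodic extensions. We write $\|\phi\|_{H^\sigma}=\|\Lambda^\sigma\phi\|_{L^2}$, $\RR=\nabla\Lambda^{-1}$, $y^\perp=(-y_2,y_1)$ and
$$
\delta_h\phi(x)=\phi(x+h)-\phi(x).
$$
The letter $c$ denotes absolute constants. For smooth $g$ we have the classical formulas
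\begin{equation}\label{eq:kernels}
\Lambda g(x)=-\frac1{2\pi}\PV\int_{\R^2}\frac{\delta_yg(x)}{|y|^3}\,\dd y,\qquad
\RR^\perp g(x)=\frac1{2\pi}\PV\int_{\R^2}\frac{y^\perp\,\delta_yg(x)}{|y|^3}\,\dd y,
\end{equation}
where $\PV$ is the limit of the integrals over $a<|y|<L$ as $a\to0$ and $L\to\infty$. The operator $\RR$ preserves every $H^\sigma$ norm, and it is bounded on $C^\beta$ for $0<\beta<1$ and on $L^p$ for $1<p<\infty$ \cite{CZ54}. Finally, $C^\beta$ embeds in $H^\sigma$ for $0<\sigma<\beta<1$, because $\|\phi\|_{H^\sigma}^2$ is a constant multiple of $\int_{\R^2}\|\delta_h\phi\|_{L^2}^2|h|^{-2-2\sigma}\dd h$.

\subsection{Vanishing viscosity solutions}\label{sub:visc}
For $\eps>0$, the viscous equation is
\begin{equation}\label{eq:visc}
\de_t\theta+\RR^\perp\theta\cdot\nabla\theta+\Lambda\theta-\eps\Delta\theta=f.
\end{equation}
At fixed $\eps$ it has the same standard theory as the periodic two-dimensional Navier--Stokes equations, with the same proofs (see e.g.\ \cite{Rob01}). Namely, for $\theta(0),f\in L^2$ there is a unique solution in $C([0,\infty);L^2)\cap L^2_{loc}([0,\infty);H^1)$. It depends continuously in $C([0,T];L^2)$ on $(\theta(0),f)\in L^2\times L^2$, and it is smooth when $\theta(0)$ and $f$ are. Solutions of \eqref{eq:visc} are always taken in this class. They satisfy
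\begin{equation}\label{eq:energy}
\frac12\ddt\|\theta\|_{L^2}^2+\|\theta\|_{H^{1/2}}^2\leq\|f\|_{L^2}\|\theta\|_{L^2},
\end{equation}
and hence, since $\|\theta\|_{L^2}\leq\|\theta\|_{H^{1/2}}$,
\begin{equation}\label{eq:L2}
\|\theta(t)\|_{L^2}\leq\e^{-t}\|\theta(0)\|_{L^2}+(1-\e^{-t})\|f\|_{L^2}.
\end{equation}

\begin{definition}\label{def:vv}
A \emph{vanishing viscosity solution} is a distributional solution
$$
\theta\in C_w([0,\infty);L^2)\cap L^2_{loc}([0,\infty);H^{1/2})
$$
of \eqref{eq:sqg} for which there are $\eps_n\searrow0$ and solutions $\theta^n$ of \eqref{eq:visc} with $\eps=\eps_n$ such that $\theta^n(0)\to\theta(0)$ strongly in $L^2$ and $\theta^n\to\theta$ in $C_w([0,T];L^2)$ for all $T>0$.
\end{definition}

Every $\theta_0\in L^2$ is the datum of at least one such solution, by the usual compactness argument. Indeed, the viscous solutions with datum $\theta_0$ and $\eps\leq1$ are bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^{1/2})$ by \eqref{eq:energy}, and their time derivatives are bounded in $L^\infty(0,T;H^{-3})$. A subsequence therefore converges, for all $T$, in $C_w([0,T];L^2)$ and strongly in $L^2(0,T;L^2)$, which suffices to pass to the limit in $\nabla\cdot(\bu\theta)$.

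By weak lower semicontinuity, all vanishing viscosity solutions satisfy \eqref{eq:L2}. Theorem \ref{thm:holder} shows that they are bounded in every $C^\beta$, $\beta<1$, away from $t=0$, and that so are their approximations, uniformly in $n$.

\subsection{Stability and the semiflow property}
For $B\subset L^2$ and $t\geq0$, let
$$
S(t)B=\{\theta(t):\ \theta\text{ is a vanishing viscosity solution with }\theta(0)\in B\}.
$$
Clearly $S(0)B=B$. The family $S(t)$ is called a \emph{strict multivalued semiflow} if also $S(s+t)=S(s)S(t)$ for all $s,t\geq0$. This will follow from a weak--strong stability estimate.

\begin{lemma}\label{lem:stab}
Let $\theta,\tilde\theta$ be vanishing viscosity solutions, with $\|\theta(t)\|_{C^{3/4}}\leq N$ for all $t\geq0$. There is $\nu=\nu(N)$ such that
$$
\|\tilde\theta(t)-\theta(t)\|_{H^{-1/2}}\leq\e^{\nu t}\|\tilde\theta(0)-\theta(0)\|_{H^{-1/2}}\qquad\text{for all }t\geq0.
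$$
\end{lemma}

\begin{proof}
With $\bu=\RR^\perp\theta$, the difference $w=\tilde\theta-\theta$ solves
$$
\de_tw+\nabla\cdot(\bu w+\tilde\theta\,\RR^\perp w)+\Lambda w=0.
$$
On compact subintervals of $(0,\infty)$, the function $\tilde\theta$ is bounded by Theorem \ref{thm:holder}. There $w$ is bounded in $L^2$ and $\de_tw$ in $H^{-1}$, so we may test with $\Lambda^{-1}w$. Since $\RR^\perp w\cdot\RR w=0$ pointwise,
\begin{equation}\label{eq:diff}
\frac12\ddt\|w\|_{H^{-1/2}}^2+\|w\|_{L^2}^2=\int_{\TT}w\,\bu\cdot\RR w\,\dd x.
\end{equation}
As $\|\bu\|_{C^{3/4}}\leq cN$, mollifying $\bu$ in space at a scale depending only on $N$ gives a field $\bv$ with
$$
\|\bu-\bv\|_{L^\infty}\leq1,\qquad\sum_{j\in\ZZ^2}|j||\widehat{\bv}_j|\leq2\nu,\qquad\nu=\nu(N).
$$
The contribution of $\bu-\bv$ to the right-hand side of \eqref{eq:diff} is at most $\|w\|_{L^2}^2$. For that of $\bv$, we expand in Fourier series and symmetrize:
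$$
\int_{\TT}w\,\bv\cdot\RR w\,\dd x=\frac{(2\pi)^2i}{2}\sum_{k,l\neq0}\widehat{\bv}_{-k-l}\cdot\Big(\frac k{|k|}+\frac l{|l|}\Big)\widehat w_k\widehat w_l .
$$
Now
$$
\Big|\frac k{|k|}+\frac l{|l|}\Big|^2=\frac{|k+l|^2-(|k|-|l|)^2}{|k||l|}\leq\frac{|k+l|^2}{|k||l|},
$$
so the Cauchy--Schwarz inequality at fixed $k+l$ bounds this contribution by $\nu\|w\|_{H^{-1/2}}^2$. We apply Gronwall's lemma on $[s,t]$ and let $s\to0$, using that weak continuity in $L^2$ implies strong continuity in $H^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:strict}
The family $S(t)$ is a strict multivalued semiflow.
\end{lemma}

\begin{proof}
Let $\theta$ and $\theta^n$ be as in Definition \ref{def:vv}, and let $t>0$. By Theorem \ref{thm:holder}, the sequence $\theta^n(t)$ is bounded in $C^{3/4}$, so it converges to $\theta(t)$ strongly in $L^2$. Thus $\theta(t+\cdot)$ is a vanishing viscosity solution. It is bounded in $C^{3/4}$, so by Lemma \ref{lem:stab} it is the only one with datum $\theta(t)$. This says that $S(s)\{\theta(t)\}=\{\theta(s+t)\}$, and we take the union over all $\theta$ with $\theta(0)\in B$.
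\end{proof}

\subsection{A H\"older continuous absorbing set}
A set $X$ is \emph{absorbing} if, for each bounded $B\subset L^2$, it contains $S(t)B$ for all large $t$. Define
$$
B_0=\{\phi\in L^2:\|\phi\|_{L^2}\leq\|f\|_{L^2}+1\},\qquad X=\text{the closure of }S(1)B_0\text{ in }L^2.
$$

\begin{proposition}\label{prop:X}
The set $X$ is absorbing, bounded in $C^\beta$ for each $\beta\in(0,1)$, and compact in $L^2$. Each $S(t)$ restricts to a single-valued continuous map from $X$ to $X$.
\end{proposition}

\begin{proof}
By \eqref{eq:L2}, the ball $B_0$ is absorbing and $S(t)B_0\subset B_0$. By Lemma \ref{lem:strict}, the set $Y=S(1)B_0$ has the same two properties. Theorem \ref{thm:holder} bounds $Y$, and hence $X$, in $C^\beta$. So $X$ is compact in $L^2$. Consequently it is closed in $H^{-1/2}$, and the two topologies agree on it.

Let $\theta$ be a vanishing viscosity solution with $\theta(0)\in X$. Choose vanishing viscosity solutions $\theta_n$ with $\theta_n(0)\in Y$ and $\theta_n(0)\to\theta(0)$ in $L^2$. They remain in $Y$, so Lemma \ref{lem:stab} applies with a constant independent of $n$, and gives $\theta_n(t)\to\theta(t)$ in $H^{-1/2}$. Hence $\theta(t)\in X$ for all $t$. Lemma \ref{lem:stab} now applies to any two solutions starting in $X$, and yields uniqueness and continuous dependence.
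\end{proof}

\section{The global attractor}\label{sec:attr}
Let $\dist(A,B)=\sup_{a\in A}\inf_{b\in B}\|a-b\|_{L^2}$. A set $A$ is \emph{attracting} if $\dist(S(t)B,A)\to0$ as $t\to\infty$ for all bounded $B\subset L^2$. A \emph{global attractor} is a compact attracting set $A$ with $A\subset S(t)A$ for all $t\geq0$. Proposition \ref{prop:X} reduces its construction to the textbook case of a semigroup of continuous maps on a compact space.

\subsection{Existence and regularity: proof of Theorem \ref{thm:main}}
The sets $S(t)X$ are nonempty, compact and decreasing in $t$. Hence
$$
\cA=\bigcap_{t\geq0}S(t)X
$$
is nonempty and compact. Since $\cA\subset X$ and $C^{3/4}\subset H^{1/2}$, it satisfies (2).

For $s\geq0$ we have $S(s)\cA\subset\bigcap_tS(s+t)X=\cA$. Conversely, if $\phi\in\cA$, the sets $\{\psi\in S(t)X:S(s)\psi=\phi\}$ are nonempty, compact and decreasing in $t$. Any point of their intersection is a preimage of $\phi$ in $\cA$. This proves (1).

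If $U$ is an open neighborhood of $\cA$, the compact sets $S(t)X\setminus U$ decrease to the empty set, so they are empty for large $t$. If $B$ is bounded, then $S(t_0)B\subset X$ for some $t_0$, and thus $S(t)B\subset S(t-t_0)X\subset U$ for large $t$. This proves (3).

Finally, let $A$ be closed and attracting, and let $B$ be bounded with $B\subset S(t)B$ for all $t$. Then $\dist(B,A)\leq\dist(S(t)B,A)\to0$, so $B\subset A$. The choices $B=\cA$ and $A=\cA$ give (4), and show that any global attractor equals $\cA$. \qed

\subsection{$H^1$ regularity: proof of Corollary \ref{cor:main}}
Let $\theta$ be a smooth solution of \eqref{eq:visc}, and let $C$ denote constants depending only on bounds for $\|\theta(0)\|_{L^2}$, $\|f\|_{L^\infty}$ and $\|f\|_{H^{1/2}}$. For $t\geq1$ we have $\|\theta\|_{C^{3/4}}\leq C$, so the dyadic blocks of $\theta$ satisfy
$$
\|\nabla\Delta_j\theta\|_{L^3}\leq c\,2^j\|\Delta_j\theta\|_{L^2}^{2/3}\|\Delta_j\theta\|_{L^\infty}^{1/3}\leq C\,2^{-j/12}\|\theta\|_{H^{5/4}}^{2/3}.
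$$
Summing and interpolating, $\|\nabla\theta\|_{L^3}^3\leq C\|\theta\|_{H^{5/4}}^2\leq C\|\theta\|_{H^{3/2}}^{5/3}$. Testing \eqref{eq:visc} with $-\Delta\theta$ gives
$$
\frac12\ddt\|\theta\|_{H^1}^2+\|\theta\|_{H^{3/2}}^2\leq c\|\nabla\theta\|_{L^3}^3+\|f\|_{H^{1/2}}\|\theta\|_{H^{3/2}}\leq\frac12\|\theta\|_{H^{3/2}}^2+C.
$$
Since $\|\theta\|_{H^1}^3\leq\|\theta\|_{L^2}\|\theta\|_{H^{3/2}}^2$, the function $z=\|\theta\|_{H^1}^2$ obeys $z'+z^{3/2}/C\leq C$ on $[1,2]$. Comparison with a large multiple of $(t-1)^{-2}$ yields $z(2)\leq C$. This bound passes to vanishing viscosity solutions as in Section \ref{sub:limit}, and $\cA=S(2)\cA$. \qed

\appendix
\section{H\"older estimates}\label{app:holder}
It remains to prove the smoothing estimate used above.

\begin{theorem}\label{thm:holder}
Given $\beta\in(0,1)$ and $\tau,E,F>0$, there is $N=N(\beta,\tau,E,F)$ with the following property. Let $\theta$ be a solution of \eqref{eq:visc} for some $\eps>0$, or a vanishing viscosity solution of \eqref{eq:sqg}. If $\|\theta(0)\|_{L^2}\leq E$ and $\|f\|_{L^\infty}\leq F$, then
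$$
\|\theta(t)\|_{C^\beta}\leq N\qquad\text{for all }t\geq\tau.
$$
\end{theorem}

\subsection{One kernel for drift and dissipation}
For $r>0$ and $q\in\R^2$, set
$$
m(y)=\max\{|y|,r\},\qquad K(y)=\frac{1-q\cdot y^\perp}{m(y)^3}.
$$
Integration in polar coordinates gives
\begin{equation}\label{eq:m}
\frac1{2\pi}\int_{\R^2}m^{\beta-3}\,\dd y=\Big(\frac12+\frac1{1-\beta}\Big)r^{\beta-1}\leq\frac{3\,r^{\beta-1}}{2(1-\beta)},\qquad0\leq\beta<1.
\end{equation}

\begin{lemma}\label{lem:key}
If $g\in C^\infty(\TT)$ attains its maximum at $x$, and $r|q|\leq1$, then
$$
\Lambda g(x)+q\cdot\RR^\perp g(x)\geq\frac{3}{2r}\,g(x)-I,\qquad I=\frac1{2\pi}\PV\int_{\R^2}K(y)\,g(x+y)\,\dd y.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:kernels}, the left-hand side equals
$$
\frac1{2\pi}\PV\int_{\R^2}\frac{(1-q\cdot y^\perp)\,(g(x)-g(x+y))}{|y|^3}\,\dd y.
$$
For $|y|\leq r$ both factors in the numerator are nonnegative, so replacing $|y|^3$ by $m(y)^3$ does not increase the integral. It remains to note that $\frac1{2\pi}\PV\int K\,\dd y=\frac3{2r}$, by \eqref{eq:m} with $\beta=0$ and because $q\cdot y^\perp$ is odd.
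\end{proof}

\subsection{Two maximum principles}
In the next two lemmas, $\theta$ is a smooth solution of \eqref{eq:visc} with a smooth force satisfying $\|f\|_{L^\infty}\leq F$.

\begin{lemma}\label{lem:Linf}
If $\|\theta(t)\|_{L^2}\leq E$ on $[0,1]$, then $t\|\theta(t)\|_{L^\infty}\leq c(E+F)$ on $[0,1]$.
\end{lemma}

\begin{proof}
Let $(x,t)$ maximize $t|\theta(x,t)|$ over $\TT\times[0,1]$. We may assume that the maximum is positive, and we choose $g=\pm\theta$ so that $g(x,t)>0$. At this point $\nabla g=0$, $\Delta g\leq0$ and $\de_tg\geq-g/t$. The equation and Lemma \ref{lem:key}, with $q=0$ and $r=t$, give
$$
F\geq-\frac gt+\Lambda g\geq\frac g{2t}-I.
$$
We estimate $I$ by the Cauchy--Schwarz inequality on each period cell. The cell centered at the origin contributes at most $E\|m^{-3}\|_{L^2(\R^2)}=cE/t^2$, and the one centered at $2\pi k\neq0$ at most $cE|k|^{-3}$. As $t\leq1$, we obtain $|I|\leq cE/t^2$, and so $t\,g(x,t)\leq c(E+F)$.
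\end{proof}

\begin{lemma}\label{lem:holder}
Let $\beta\in(0,1)$ and $\tau>0$. If $\|\theta(t)\|_{L^\infty}\leq M$ on $[0,\tau]$, then
$$
|\delta_h\theta(x,\tau)|\leq\lambda|h|^\beta\qquad\text{for all }x\in\TT,\ h\in\R^2,
$$
where $\lambda$ depends only on $\beta,\tau,M,F$.
\end{lemma}

\begin{proof}
Define $\kappa\in(0,1)$ by $\kappa^{1-\beta}=(1-\beta)/84$, and let
$$
\omega(r)=\kappa\log(1+\lambda r^\beta),\qquad\text{with $\lambda>0$ so large that}\quad\omega(\tau)>2M+8\tau F.
$$
Since $z/(1+z)\leq\min\{1,\log(1+z)\}$ for $z\geq0$, we have
\begin{equation}\label{eq:omega}
0<r\omega'(r)\leq\beta\min\{\kappa,\omega(r)\}\qquad\text{for }r>0.
\end{equation}
In particular, $\omega(r)/r^\beta$ and $\omega(r)/r$ are nonincreasing. We claim that
\begin{equation}\label{eq:claim}
\delta_h\theta(x,t)<\omega\Big(\frac{|h|}\kappa+\tau-t\Big)\qquad\text{for all }x\in\TT,\ h\in\R^2,\ t\in[0,\tau).
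\end{equation}
Exchanging $x$ and $x+h$ turns such a bound into the same bound for $|\delta_h\theta|$. The lemma then follows on letting $t\to\tau$, because $\omega(|h|/\kappa)\leq\lambda|h|^\beta$.

The inequality in \eqref{eq:claim} holds when $h=0$. It also holds when the argument of $\omega$ is at least $\tau$, which covers $t=0$ and $|h|\geq\kappa\tau$. If the claim is false, then by compactness it fails at a first time $t\in(0,\tau)$. Up to that time the nonstrict inequality holds, and there are $x$ and $h\neq0$ with
$$
\delta_h\theta(x,t)=\omega(r),\qquad r=\frac{|h|}\kappa+\tau-t<\tau.
$$
Thus $g=\delta_h\theta$, at time $t$, attains its maximum at $x$. Varying $x$, $h$ and $t$, we find at this point
$$
\Delta g\leq0,\qquad\nabla\theta(x)=\nabla\theta(x+h)=q:=\frac{\omega'(r)}\kappa\frac h{|h|},\qquad\de_tg\geq-\omega'(r).
$$
By \eqref{eq:omega}, $r|q|\leq1$ and $\omega'(r)\leq\omega(r)/r$. We subtract \eqref{eq:visc} at $x$ from \eqref{eq:visc} at $x+h$, and apply Lemma \ref{lem:key}:
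\begin{equation}\label{eq:touch}
2F\geq\de_tg+q\cdot\RR^\perp g+\Lambda g\geq\frac{\omega(r)}{2r}-I.
\end{equation}

To estimate $I$, write $g(x+y)=\int_0^1h\cdot\nabla_y[\delta_y\theta(x+sh)]\,\dd s$ and integrate by parts on the disc $|y|<L$. The kernel $K$ is Lipschitz and is $O(|y|^{-2})$ at infinity, so the boundary term is $O(1/L)$, and
$$
I=-\frac1{2\pi}\int_0^1\!\!\int_{\R^2}h\cdot\nabla K(y)\,\delta_y\theta(x+sh)\,\dd y\,\dd s.
$$
Here $|h|\leq\kappa r$. Moreover, since $r|q|\leq1$ and $\tau-t\leq r\leq m$,
$$
|\nabla K|\leq\frac{|q|}{m^3}+\frac{3(1+|q|m)}{m^4}\leq\frac7{rm^3},\qquad
|\delta_y\theta|\leq\omega\Big(\frac{2m}\kappa\Big)\leq2\Big(\frac m{\kappa r}\Big)^\beta\omega(r).
$$
Using \eqref{eq:m} and the choice of $\kappa$, we conclude that
$$
|I|\leq\frac{21\,\kappa^{1-\beta}}{1-\beta}\,\frac{\omega(r)}r=\frac{\omega(r)}{4r}.
$$
Now \eqref{eq:touch} gives $8F\geq\omega(r)/r\geq\omega(\tau)/\tau$, which contradicts the choice of $\lambda$.
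\end{proof}

\subsection{Proof of Theorem \ref{thm:holder}}\label{sub:limit}
We may assume $\tau\leq1$. Suppose first that $\theta$ solves \eqref{eq:visc} with smooth datum and force. By \eqref{eq:L2}, $\|\theta(t)\|_{L^2}\leq E+2\pi F$ for all $t\geq0$. Lemma \ref{lem:Linf}, started at time $t-\tau/2$, gives $\|\theta(t)\|_{L^\infty}\leq c(E+F)/\tau$ for all $t\geq\tau/2$. For $t\geq\tau$, Lemma \ref{lem:holder} on the interval $[t-\tau/2,t]$ then bounds $\|\theta(t)\|_{C^\beta}$ in terms of $\beta,\tau,E,F$ alone.

Closed balls of $C^\beta$ are compact, hence weakly closed, in $L^2$. Mollifying $\theta(0)$ and $f$ does not increase their norms, so continuous dependence at fixed $\eps$ extends the bound to all solutions of \eqref{eq:visc}. Finally, let $\theta$ and $\theta^n$ be as in Definition \ref{def:vv}. Then $\|\theta^n(0)\|_{L^2}\leq E+1$ for large $n$, and $\theta^n(t)\to\theta(t)$ weakly in $L^2$. So $\theta$ satisfies the bound with $E+1$ in place of $E$. \qed

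\end{document}
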